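# The triangle inequality for graph causal Wasserstein distances: every graph and every norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obłój and Tuchiluș proved that the graph causal Wasserstein distance of a directed acyclic graph (DAG) is a metric for all ground metrics simultaneously if and only if the DAG is transitively closed. This does not decide the question for a given ground metric, such as the Euclidean one. We give a necessary and sufficient condition for every directed graph, every norm on a finite-dimensional state space, and every finite order $p\ge1$. On Polish spaces we obtain the exact condition for every additive structure of the cost, with their theorem as one extreme case. We also identify the largest metric below the distance.

## 1. Setting and results

Let $G$ be a finite directed graph without loops, with vertex set $V$ and parent sets $\mathrm{pa}(i)$. Let $\mathcal X=\prod_{i\in V}\mathcal X_i$ be a product of nonempty Polish spaces. Fix a metric $d$ inducing its topology, and $p\in[1,\infty)$.

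A law $\mu$ is *$G$-compatible* if some $X\sim\mu$ satisfies
$$X_i=g_i(X_{\mathrm{pa}(i)},U_i'),\qquad i\in V,\tag{1}$$
with Borel maps $g_i$ and independent real random variables $U_i'$. A coupling is *$G$-causal* if it is the law of a pair $(X,Y)$ with
$$Y_i=f_i(X_i,X_{\mathrm{pa}(i)},Y_{\mathrm{pa}(i)},U_i),\qquad i\in V,\tag{2}$$
where the $f_i$ are Borel and $X$ and the $U_i$ are mutually independent. It is *$G$-bicausal* if the law of $(Y,X)$ is also $G$-causal. Write $\Pi_G(\mu,\nu)$ for the set of $G$-bicausal couplings.

On the set $\mathcal P_p^G$ of compatible laws with finite $p$-th moment, put
$$W_G(\mu,\nu)^p=\inf_{\pi\in\Pi_G(\mu,\nu)}\int d(x,y)^p\,d\pi .$$
This function is finite and symmetric, and vanishes exactly on the diagonal. So only the triangle inequality is in question. We call $W_G$ a *quasi-metric* if, for some constant $C$,
$$W_G(\mu,\nu)\le C\,[W_G(\mu,\eta)+W_G(\eta,\nu)]\qquad\text{for all }\mu,\eta,\nu\in\mathcal P_p^G.$$

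Definition (2) is that of [CE, Definition 2.1] and allows cycles. Compatibility is defined there only for DAGs, and we use the same formula (1) for all graphs. Neither definition requires the equations to be uniquely solvable. Our results on graphs with cycles depend on this convention; those on DAGs do not.

### Previous results

Cheridito and Eckstein [CE] introduced $W_G$. They gave a numerical counterexample to the triangle inequality for $1\to2\to3$. To my knowledge, the best results to date are the following, due to Obłój and Tuchiluș [OT]. All concern DAGs.

* $W_G$ is a metric for every $(\mathcal X,d)$ if and only if $G$ is transitively closed [OT, Theorem 3.2]. Their counterexample uses a metric tailored to three given measures.
* If $d^p=\sum_i d_i^p$ and any two parents of a vertex are adjacent ($G$ is *perfect*), then $W_G$ equals the adapted Wasserstein distance. In particular it is a metric [OT, Theorem 5.4].
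* A lifted version of $W_G$ equals $W_{\bar G}$, where $\bar G$ is the transitive closure [OT, Section 4.4].

### New results

In a DAG, write $a\prec k$ if $a$ is a strict ancestor of $k$, and $a\preceq k$ if equality is allowed. Paths are directed and may consist of a single vertex. Define
$$D_k=\{u:k\preceq u\},\qquad B_k=\{v:\text{some path from some }a\prec k\text{ to }v\text{ contains no parent of }k\}.$$
Note that $k\notin B_k$. Also, $B_k=\emptyset$ exactly when all strict ancestors of $k$ are parents of $k$.

For a general directed graph, let $R$ be the set of vertices that lie on, or are reachable from, a directed cycle. Define $G^*\supseteq G$ as follows:

* a vertex outside $R$ has all its strict ancestors as parents;
* a vertex in $R$ has all other vertices as parents.

For a DAG, $G^*=\bar G$.

**Theorem 1.** Let $\mathcal X_i=\mathbb R^{m_i}$ with $m_i\ge1$, and let $d(x,y)=\|x-y\|$ for an arbitrary norm on $\mathcal X$. Put $h=\|\cdot\|^p$. For $J\subseteq V$, regard $\mathcal X_J=\prod_{i\in J}\mathcal X_i$ as a subspace of $\mathcal X$.

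(i) If $G$ is a DAG, then $W_G$ is a metric if and only if both of the following hold.

* **(P)** $D_k\cap B_k=\emptyset$ for every $k$.
* **(N)** Whenever $\dim\mathcal X_{D_k}\ge2$ and $s\in\mathcal X_{B_k}$, the function $z\mapsto h(z+s)-h(z)$ is affine on every translate of $\mathcal X_{D_k}$.

Moreover, $W_G$ is a quasi-metric if and only if (P) holds.

(ii) If $G$ has a cycle, then $W_G$ is a metric when $G=G^*$. Otherwise it is not even a quasi-metric.

Condition (P) says that *whenever $a\prec k\preceq u$, every path from $a$ to $u$ contains a parent of $k$*. It holds for every orientation of a tree. It also holds for layered graphs in which the parent set of each vertex is the whole preceding layer. These graphs are in general neither perfect nor transitively closed. Condition (P) fails for $1\to2\to3\to4$ with the extra edge $1\to4$.

**Corollary 2.** In Theorem 1, let $G$ be a DAG, and let $\|\cdot\|_i$ be norms on the factors.

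(a) Suppose that $\|z\|^p=\sum_i\|z_i\|_i^p$, or that $p=2$ and the norm comes from any inner product. Then $W_G$ is a metric if and only if (P) holds.

(b) Suppose that $\|z\|$ is the $\ell^q$ norm of $(\|z_i\|_i)_i$, with $q\in[1,\infty]$ and $q\ne p$. Then $W_G$ is a metric if and only if every vertex, except possibly sinks $k$ with $m_k=1$, has all its strict ancestors as parents.

For example, for the scalar Markov chain $1\to\dots\to n$ with $n\ge4$ and the Euclidean norm, $W_G$ is a metric exactly when $p=2$. For $n=3$ it is a metric for every norm and every $p$. Part (b) also settles the case of the Euclidean order-one distance used in [VC].

**Theorem 3.** Let $G$ be a DAG and $\mathcal E$ a cover of $V$ by nonempty subsets. The following are equivalent.

(a) $W_G$ is a metric for all Polish factors and all ground metrics of the form $d(x,y)^p=\sum_{e\in\mathcal E}d_e(x_e,y_e)^p$, where $d_e$ metrises $\mathcal X_e$.

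(b) For every $k$, no $e\in\mathcal E$ meets both $D_k$ and $B_k$.

The case $\mathcal E=\{V\}$ is [OT, Theorem 3.2]. For the cover by singletons, (b) is (P).

**Theorem 4.** Let $G$ be any directed graph. Suppose that no $\mathcal X_i$ has an isolated point, and that $d\le\sum_i d_i$ for some metrics $d_i$ metrising the factors. Then, for $\mu,\nu\in\mathcal P_p^G$,
$$\inf_{\eta\in\mathcal P_p^G}\big[W_G(\mu,\eta)+W_G(\eta,\nu)\big]=W_{G^*}(\mu,\nu).$$
Consequently $W_{G^*}$ is the largest metric on $\mathcal P_p^G$ below $W_G$. Moreover, $W_G$ is a metric if and only if $W_G=W_{G^*}$ on $\mathcal P_p^G$. It is a quasi-metric if and only if $W_G\le C\,W_{G^*}$ there for some $C$.

Theorem 4 turns the triangle inequality into a question about the value of extra information. Such questions are studied for influence diagrams [LN, LB, CLE]. The idea in Section 4 of treating a redundant observation as shared randomness, and then fixing it, is familiar from that literature, notably [LB]. We use no theorem from it.

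## 2. Preliminaries

We use standard disintegration and randomisation of Borel kernels [Ka]. Throughout, $Z_i=(X_i,Y_i)$.

For a DAG $G$, a law $\mu$ is compatible exactly when $\mu=\prod_i\mu_i(dx_i\mid x_{\mathrm{pa}(i)})$ for some kernels $\mu_i$. Let $\mu,\nu$ be $G$-compatible and let $H\supseteq G$ be a DAG on $V$. By [CE, Corollary 3.5], $\Pi_H(\mu,\nu)$ consists exactly of the products
$$\pi=\prod_i\pi_i(dz_i\mid z_{\mathrm{pa}_H(i)}),\quad\text{where }\pi_i(\cdot\mid z_{\mathrm{pa}_H(i)})\text{ couples }\mu_i(\cdot\mid x_{\mathrm{pa}(i)})\text{ and }\nu_i(\cdot\mid y_{\mathrm{pa}(i)}).\tag{3}$$
By using the independent coupling on an exceptional null set, we arrange that this constraint holds for every value of the arguments.

A vertex set is *ancestral* if it contains the parents of its elements. The marginal of (3) on an $H$-ancestral set is the product of the kernels at its vertices. We write $\mathrm{An}(J)=\{i:i\preceq j\text{ for some }j\in J\}$.

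For an arbitrary directed graph we have the following observation.

> $(*)$ A coupling is $G^*$-causal as soon as the equations (2) for $G^*$ can be realised at the vertices outside $R$.

Indeed, those equations do not involve $Y_R$. We can therefore redraw $Y_R$ from its conditional law given $(X,Y_{V\setminus R})$, one coordinate at a time, with fresh noise.

**Lemma 5.** $W_{G^*}$ is a metric for every directed graph $G$ and every ground metric.

*Proof.* For transitively closed DAGs this is the positive half of [OT, Theorem 3.2]. We include a short proof, based on the conditioning argument in [OT, Section 6.2].

Let $G$ be such a DAG, and take $\pi\in\Pi_G(\mu,\eta)$ and $\pi'\in\Pi_G(\eta,\nu)$. Glue their kernels along $\eta_i$ at each vertex $i$. The product of the glued kernels is the law of a triple $(X,Q,Y)$ with $(X,Q)\sim\pi$ and $(Q,Y)\sim\pi'$.

To generate this triple, first draw independent uniform variables $\omega=(\omega_i)$. At vertex $i$, draw $Z_i$ with fresh randomness from its conditional law given $(Z_{\mathrm{pa}(i)},Q_{\mathrm{pa}(i)})$. This law couples $\mu_i(\cdot\mid X_{\mathrm{pa}(i)})$ and $\nu_i(\cdot\mid Y_{\mathrm{pa}(i)})$. Then realise $Q_i$ as a function of $(Z_i,Z_{\mathrm{pa}(i)},Q_{\mathrm{pa}(i)},\omega_i)$.

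By induction and transitivity, $Q_{\mathrm{pa}(i)}$ is a function of $(Z_{\mathrm{pa}(i)},\omega)$. So the law of $Z$ given $\omega$ has the form (3) with $H=G$. Hence $W_G(\mu,\nu)^p\le\mathbb E\,d(X,Y)^p$, and Minkowski's inequality gives the triangle inequality.

If $R\ne\emptyset$, merge $R$ in $G^*$ into one vertex with state space $\mathcal X_R$. The result is a transitively closed DAG. By the redrawing argument for $(*)$, it has the same compatible laws and bicausal couplings as $G^*$. ∎

## 3. Proof of Theorem 4

Since $W_G\ge W_{G^*}$, Lemma 5 gives the inequality "$\ge$". For the converse, we store the missing information in a small perturbation of $Y$.

Fix $\varepsilon>0$ and let $Z=(X,Y)\sim\pi\in\Pi_{G^*}(\mu,\nu)$. Write $\mathrm{pa}^*$ for parents in $G^*$, and put $J_i=\{i\}\cup\mathrm{pa}^*(i)$.

Choose a maximal $\varepsilon/2$-separated set of centres in $(\mathcal X_i,d_i)$ and enumerate it. Assign each point to the centre at distance $<\varepsilon/4$ if there is one, and otherwise to the first centre at distance $<\varepsilon/2$. This partitions $\mathcal X_i$ into countably many Borel cells of diameter at most $\varepsilon$. Each cell has nonempty interior, so it is uncountable.

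By the Borel isomorphism theorem, applied cell by cell, there is a Borel injection
$$\phi_i:\mathcal X_{J_i}\times\mathcal X_{J_i}\to\mathcal X_i$$
that sends each $(x_{J_i},y_{J_i})$ into the cell of $y_i$. It has a Borel left inverse [Ke, §15]. Put $Q_i=\phi_i(Z_{J_i})$ and let $\eta$ be the law of $Q$. Then $d(Y,Q)\le|V|\varepsilon$, so $\eta$ has finite $p$-th moment.

We have $\mathrm{pa}^*(i)\subseteq\bigcup_{j\in\mathrm{pa}(i)}J_j$. This is clear for $i\notin R$, and each $i\in R$ has a parent $j\in R$, for which $J_j=V$. Thus $Z_{\mathrm{pa}^*(i)}$ is a Borel function of $Q_{\mathrm{pa}(i)}$.

Realise $\pi$ by (2) for $G^*$. Then $Q_i$ is a function of $(X_i,Q_{\mathrm{pa}(i)},U_i)$. In the other direction, $X_i$ is a function of $Q_i$. So the law of $(X,Q)$ is $G$-bicausal. The same argument, applied to the reverse realisation of $\pi$, shows that the law of $(Y,Q)$ is $G$-bicausal.

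To see that $\eta$ is compatible, realise the noises $U'$ in (1) on the same space, conditionally independently of $(Y,U)$ given $X$. Then the pairs $(U_i,U_i')$ are independent, and $Q_i$ is a function of $(Q_{\mathrm{pa}(i)},U_i,U_i')$. Hence $\eta\in\mathcal P_p^G$, and
$$W_G(\mu,\eta)+W_G(\eta,\nu)\le\Big(\int d^p\,d\pi\Big)^{1/p}+2|V|\varepsilon .$$
This proves the formula. The remaining assertions follow from it and Lemma 5. ∎

## 4. Removing edges

Let $G$ be a DAG. For $K\subseteq V$, let $G^K$ be $G$ together with all edges $a\to k$ such that $a\prec k$ and $k\in K$. Below, the symbol $\to$ always refers to $G$.

**Proposition 6.** Let $\mathcal E$ cover $V$. Suppose that, for each $k\in K$, no $e\in\mathcal E$ meets both $D_k$ and $B_k$. Let $c(z)=\sum_{e\in\mathcal E}c_e(z_e)$, with each $c_e$ Borel and bounded below. Then, for $G$-compatible $\mu,\nu$,
$$\inf_{\pi\in\Pi_G(\mu,\nu)}\int c\,d\pi=\inf_{\pi\in\Pi_{G^K}(\mu,\nu)}\int c\,d\pi .$$

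*Proof.* We divide the added edges into groups and remove one group at a time without increasing the cost.

**Step 1: blocks.** Write $k\sim l$ if $k,l\in\mathrm{An}(e)$ for some $e\in\mathcal E$. This relation is reflexive and symmetric, and $l\preceq k\sim k'$ implies $l\sim k'$. Put
$$F(a)=\{k\in K:a\prec k,\ a\not\to k\}.$$
Call the connected components of $F(a)$ under $\sim$ the *blocks of $a$*.

*Claim 1. If $C$ is a block of $a$, $a\to l$, and $l\sim k$ for some $k\in C$, then $l\prec k'$ for all $k'\in C$.*

Choose $e$ with $k,l\in\mathrm{An}(e)$. Then $e$ meets $D_k$, so it misses $B_k$. A path $a\to l\to\cdots$ ending in $e$ therefore contains a parent of $k$. That parent is not $a$, so $l\prec k$. If $k'\in C$ and $k'\sim k$, then $l\sim k'$ and the argument repeats. Since $C$ is connected, the claim follows.

*Claim 2. Let $C$ be a block of $a$ and $C'$ a block of $b$. Suppose that $C\cap C'\neq\emptyset$ and that $b\prec k$ for all $k\in C$. Then $C\subseteq C'$ or $C'\subsetneq C$.*

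Suppose $C\not\subseteq C'$. By connectedness there are $l\in C\setminus C'$ and $k\in C\cap C'$ with $l\sim k$. Then $l\notin F(b)$, although $l\in K$ and $b\prec l$. So $b\to l$.

Let $k'\in C'$. Claim 1 gives $l\prec k'$, hence $a\prec k'$ and $k'\sim l$. We cannot have $a\to k'$, since Claim 1 for $C$ would then give $k'\prec l$. Thus $k'\in F(a)$, and so $k'\in C$. This proves Claim 2.

**Step 2: the order of removal.** List all pairs $(a_t,C_t)$ with $C_t$ a block of $a_t$, so that $|C_1|\ge|C_2|\ge\cdots$. Let $H_0=G^K$, and obtain $H_t$ from $H_{t-1}$ by deleting the edges $\{a_t\}\times C_t$. The last graph is $G$. All these graphs have the same order $\prec$.

Fix $t$, write $(a,C)=(a_t,C_t)$, and set
$$A=\{b:b\prec k\text{ for all }k\in C\},\qquad I=\{a_s:s\le t,\ C_s\supseteq C\},\qquad J=A\setminus I.$$
The set $A$ is ancestral and disjoint from $C$, and $a\in I\subseteq A$. We need two facts.

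*(α) Every $b\in J$ is an $H_t$-parent of every $k\in C$.*

The edge $(b,k)$ lies in $H_0$. Suppose it was deleted at a step $s\le t$. Then $b=a_s$, the block $C_s$ meets $C$, and $|C_s|\ge|C|$. Claim 2 gives $C\subseteq C_s$. So $b\in I$, a contradiction.

*(β) If $\mathrm{An}(e)$ meets $C$, then $e\cap I=\emptyset$, and $H_t$ has no edge from $I$ to $\mathrm{An}(e)\setminus A$.*

Take $k\in\mathrm{An}(e)\cap C$. Since $I\subseteq B_k$ and $e$ meets $D_k$, we have $e\cap I=\emptyset$. Now let $b=a_s$ with $s\le t$ and $C_s\supseteq C$, and let $(b,l)$ be an edge of $H_t$ with $l\in\mathrm{An}(e)$. Then $l\sim k$. If $l\in F(b)$, then $l\in C_s$ and the edge has already been deleted. So $b\to l$, and Claim 1 for $C_s$ gives $l\in A$.

**Step 3: resampling.** Let $\pi\in\Pi_{H_{t-1}}(\mu,\nu)$ be written as in (3). Choose a Borel map $\psi$ such that, for $\omega$ uniform on $[0,1]$, the variable $\psi(z_J,\omega)$ has law $\pi(dz_a\mid z_J)$.

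For each $\omega$, define $\pi^\omega$ by substituting $\psi(z_J,\omega)$ for $z_a$ in all kernels $\pi_k$ with $k\in C$. Leave the other kernels unchanged. The constraints in (3) are preserved, because $a$ is not a $G$-parent of any $k\in C$. By (α), $\pi^\omega\in\Pi_{H_t}(\mu,\nu)$.

We show that, for each $e\in\mathcal E$, the variable $Z_e$ has the same law under $\pi$ and under $\int_0^1\pi^\omega\,d\omega$. This is clear if $\mathrm{An}(e)$ misses $C$.

Otherwise $A\subseteq\mathrm{An}(e)$, and we put $M=\mathrm{An}(e)\setminus A$. Under $\pi$, the conditional law of $Z_M$ given $Z_A$ is $\prod_{l\in M}\pi_l$. By (β), it has the form $\kappa(\cdot\mid z_a,z_J)$, and $z_a$ enters only through kernels at vertices of $C$. Under $\pi^\omega$, this conditional law is therefore $\kappa(\cdot\mid\psi(z_J,\omega),z_J)$, while the law of $Z_A$ is unchanged. Since
$$\int_0^1\kappa(\cdot\mid\psi(z_J,\omega),z_J)\,d\omega=\int\kappa(\cdot\mid z_a,z_J)\,\pi(dz_a\mid z_J),$$
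the two laws of $(Z_J,Z_M)$ agree. Finally, $e\subseteq J\cup M$ by (β).

It follows that $\int c\,d\pi=\int_0^1\int c\,d\pi^\omega\,d\omega$. So the infimum over $\Pi_{H_t}$ is at most the infimum over $\Pi_{H_{t-1}}$. The reverse inequality holds by inclusion. Induction on $t$ completes the proof. ∎

## 5. Sufficiency in Theorem 1(i)

Assume (P) and (N). We show that $W_G=W_{\bar G}$ on $\mathcal P_p^G$, which suffices by Lemma 5. Let
$$K=\{k:\dim\mathcal X_{D_k}\ge2\}.$$
The vertices outside $K$ are exactly the sinks with $m_k=1$.

**Step 1: bounded supports.** Apply $x\mapsto L\tanh(x/L)$ to every real coordinate. This map is injective, so it preserves compatibility and induces a bijection between the sets of $H$-bicausal couplings, for $H=G$ and $H=\bar G$. By Minkowski's inequality and dominated convergence, the distance $W_H$ between the image laws tends to $W_H(\mu,\nu)$ as $L\to\infty$. We may therefore assume that the laws and all their kernels live on compact cubes.

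**Step 2: scalar sinks.** Let $\pi\in\Pi_{\bar G}(\mu,\nu)$ and $k\notin K$. The kernel $\pi_k$ is the conditional law of $Z_k$ given all other coordinates, and it does not affect their law. With those coordinates fixed, the cost is a convex function of the real number $x_k-y_k$.

The quantile coupling is optimal for every such cost [S, Theorem 2.9]. So we may replace $\pi_k$ by the quantile coupling of $\mu_k(\cdot\mid x_{\mathrm{pa}(k)})$ and $\nu_k(\cdot\mid y_{\mathrm{pa}(k)})$ without increasing the cost. Doing this for all $k\notin K$ gives $W_{G^K}(\mu,\nu)=W_{\bar G}(\mu,\nu)$.

**Step 3: decomposing the cost.** Let $(\beta_r)$ be the standard basis of $\mathcal X_i$. On functions of $w\in\mathcal X$, define
$$P_i^0f=f|_{w_i=0},\qquad P_i^1f=\sum_r w_{i,r}\big(f|_{w_i=\beta_r}-f|_{w_i=0}\big),\qquad P_i^2=\mathrm{Id}-P_i^0-P_i^1 .$$
Operators at different vertices commute. We have
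$$h=\sum_{\alpha\in\{0,1,2\}^V}h_\alpha,\qquad h_\alpha=\Big(\prod_iP_i^{\alpha_i}\Big)h.$$
The function $h_\alpha$ is continuous. It does not depend on $w_i$ if $\alpha_i=0$, and it is linear in $w_i$ if $\alpha_i=1$. Put
$$\Sigma_\alpha=\{i:\alpha_i\ge1\},\qquad A_\alpha=\Big\{k:\sum_{u\in D_k}\alpha_u\ge2\Big\}.$$
The set $A_\alpha$ is ancestral. We claim that
$$h_\alpha=0\quad\text{if }\Sigma_\alpha\text{ meets }B_k\text{ for some }k\in K\cap A_\alpha.\tag{4}$$

To see this, let $v\in\Sigma_\alpha\cap B_k$. By (P), $v\notin D_k$. By (N), both $(\mathrm{Id}-P_v^0)h$ and $P_v^1h$ are affine in $w_{D_k}$, and hence so is $P_v^{\alpha_v}h$. A function affine in $w_{D_k}$ is annihilated by $P_u^2$ for $u\in D_k$, and by $P_u^1P_{u'}^1$ for distinct $u,u'\in D_k$. Since $k\in A_\alpha$, one of these factors occurs in $h_\alpha$. This proves (4).

**Step 4: integrating out linear variables.** Fix $\alpha$ with $h_\alpha\ne0$, and write $A=A_\alpha$ and $\Sigma=\Sigma_\alpha$. Every $u\in\Sigma\setminus A$ has $\alpha_u=1$. The sets
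$$M_u=\mathrm{An}(\{u\})\setminus A,\qquad u\in\Sigma\setminus A,$$
are pairwise disjoint, because a common element of two of them would belong to $A$. Let $e_\alpha$ consist of the vertices of $A$ that belong to $\Sigma$ or have a $G$-child in some $M_u$.

Let $\pi\in\Pi_{\bar G}(\mu,\nu)$. In (3), the kernels at vertices of $M_u$ involve only coordinates in $A\cup M_u$. So the variables $Z_{M_u}$ are conditionally independent given $Z_A$. The conditional law of $X_{M_u}$ given $Z_A$ is $\prod_{i\in M_u}\mu_i(dx_i\mid x_{\mathrm{pa}(i)})$. It depends only on $X_{e_\alpha}$, and not on $\pi$. The same holds for $Y$.

Since $h_\alpha$ is multilinear in the coordinates in $\Sigma\setminus A$, it follows that
$$\mathbb E_\pi[h_\alpha(X-Y)\mid Z_A]=c_\alpha(Z_{e_\alpha}),$$
for a bounded Borel function $c_\alpha$ that does not depend on $\pi$.

We now check that, for $k\in K$, the set $e_\alpha$ does not meet both $D_k$ and $B_k$. Suppose it does. Since $A$ is ancestral and meets $D_k$, we have $k\in A$ and $\mathrm{pa}(k)\subseteq A$. Take $i\in e_\alpha\cap B_k$. Either $i\in\Sigma$, or there is a path from $i$ to some $u\in\Sigma\setminus A$ whose vertices after $i$ lie outside $A$. In the second case those vertices avoid $\mathrm{pa}(k)$, so $u\in B_k$. In both cases $\Sigma$ meets $B_k$, contradicting (4).

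Apply Proposition 6 to the cost $\sum_\alpha c_\alpha$, with $\mathcal E$ consisting of the sets $e_\alpha$ and all singletons. The singletons satisfy its hypothesis by (P). This gives $W_G(\mu,\nu)=W_{G^K}(\mu,\nu)$, which equals $W_{\bar G}(\mu,\nu)$ by Step 2.

**The quasi-metric statement.** Assume only (P). The $\ell^p$ norm then satisfies (N), so $W_G$ is a metric for that norm. All norms on $\mathcal X$ are equivalent, so $W_G$ is a quasi-metric for each of them. ∎

## 6. Necessity in Theorem 1(i)

By Theorem 4, it suffices to separate $W_G$ from $W_{G^*}$. A *sign* is a uniform variable on $\{\pm1\}$. We identify $\mathbb R$ with the first axis of each $\mathcal X_i$.

**Lemma 7.** Let $G$ be a directed graph and $a\in\mathrm{pa}^*(k)$. Let $S,T$ be independent signs and $T'$ a sign. Let $X$ be a function of $(S,T)$ and $Y$ a function of $T'$. Assume that:

* $X_a$, $X_k$ and $Y_k$ are injective functions of $S$, $T$ and $T'$, respectively;
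* every other $X_i$ is a function of $X_{\mathrm{pa}(i)}$, and every other $Y_i$ is a function of $Y_{\mathrm{pa}(i)}$;
* $X_{\mathrm{pa}(k)}$ and $Y_{\mathrm{pa}(k)}$ are constant.

Then both laws are $G$-compatible. Under every $G$-causal coupling, $(T,T')$ is independent of $S$. The two couplings $T'=\pm ST$ are $G^*$-bicausal.

*Proof.* Compatibility is immediate. Equation (2) at $k$ reads $T'=f(T,U_k)$, which gives the independence.

Now let $T'=\pm ST$. Then $Y_k$ is a function of $(X_a,X_k)$. In the reverse direction, $S$ is independent of $Y$ and serves as the noise at $a$, and $X_k$ is a function of $(X_a,Y_k)$. All other coordinates are functions of their parents. ∎

### If (P) fails

There are $a\prec k$ and a path $\Gamma$ from $a$ to $D_k$ that avoids $\mathrm{pa}(k)$. Stop $\Gamma$ at its first vertex $u\in D_k$. Then $u\ne a,k$. Let $\Gamma'$ be a path from $k$ to $u$. It avoids $\mathrm{pa}(k)$ and meets $\Gamma$ only in $u$. For $\varepsilon>0$, set
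$$(X_i,Y_i)=\begin{cases}(\varepsilon S,\,0)&i\in\Gamma\setminus\{u\},\\(\varepsilon T,\,\varepsilon T')&i\in\Gamma'\setminus\{u\},\\(ST,\,T')&i=u,\\(0,0)&\text{otherwise.}\end{cases}\tag{5}$$

Lemma 7 applies. The coupling $T'=ST$ gives $W_{G^*}=O(\varepsilon)$. Every $G$-causal coupling has $\mathbb P(ST\ne T')=1/2$, so $W_G$ stays bounded away from zero as $\varepsilon\to0$. By Theorem 4, $W_G$ is not a quasi-metric.

### If (P) holds and (N) fails

For a function $g$ and four points $\xi_\pm,\zeta_\pm$, put
$$\Delta(g)=\sum_{\tau,\tau'\in\{\pm1\}}\tau\tau'\,g(\xi_\tau-\zeta_{\tau'}).$$
Its sign determines which of the two matchings of $\{\xi_\pm\}$ with $\{\zeta_\pm\}$ is cheaper.

**Lemma 8.** Let $m\ge2$, and let $g_+,g_-:\mathbb R^m\to\mathbb R$ be convex, with $g_\pm(t)/\|t\|^p\to1$ as $\|t\|\to\infty$ for some norm. If $g_+-g_-$ is not affine, then $\Delta(g_+)\Delta(g_-)<0$ for some four points.

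*Proof.* Suppose that the product is always nonnegative. Let $\Omega$ be the full-measure set on which both functions are differentiable. For $\xi_\pm\in\Omega$, put
$$w_\pm=\nabla g_\pm(\xi_+)-\nabla g_\pm(\xi_-).$$
Taking $\zeta_+=-\varepsilon\beta$, $\zeta_-=0$ and $\varepsilon\to0$ gives $\langle w_+,\beta\rangle\langle w_-,\beta\rangle\ge0$ for every $\beta\in\mathbb R^m$. So $w_+$ and $w_-$ are nonnegative multiples of one vector. In particular, $w_+$ is a multiple of $w_++w_-$.

Put $g=g_++g_-$ and $\Lambda=\nabla g(\Omega)$. It follows that $\nabla g_+=\Phi\circ\nabla g$ on $\Omega$, for a map $\Phi$ on $\Lambda$ satisfying
$$\Phi(\sigma)-\Phi(\sigma')=\lambda(\sigma,\sigma')\,(\sigma-\sigma')$$
with scalars $\lambda(\sigma,\sigma')$.

The set $\Lambda$ is not contained in a line. Otherwise, since $m\ge2$, some directional derivative of $g$ would be almost everywhere constant. Then $g$ would be affine in that direction, contradicting $g\to\infty$.

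Sum the displayed identity around a nondegenerate triangle in $\Lambda$. By linear independence, its three scalars are equal. Fix one such triangle, with common value $\lambda$. Every point of $\Lambda$ forms a nondegenerate triangle with two of its vertices. Hence $\Phi(\sigma)-\lambda\sigma$ is constant on $\Lambda$.

The locally Lipschitz function $(1-\lambda)g_+-\lambda g_-$ therefore has almost everywhere constant gradient, so it is affine. Add its values at $t$ and $-t$, divide by $\|t\|^p$, and let $\|t\|\to\infty$. This gives $\lambda=1/2$. So $g_+-g_-$ is affine, a contradiction. ∎

Let (N) fail at $k$, and write $D=D_k$. By telescoping, it fails for some $s\in\mathcal X_v$ with a single $v\in B_k$. So there are $b_+,b_-\in\mathcal X_{V\setminus D}$, differing only at $v$, such that the functions
$$g_\pm(t)=h(b_\pm+t),\qquad t\in\mathcal X_D,$$
have a non-affine difference. Lemma 8 gives $\xi_\pm,\zeta_\pm\in\mathcal X_D$ for which the numbers $\Delta_\pm=\Delta(g_\pm)$ satisfy $\Delta_+\Delta_-<0$.

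Let $\Gamma$ be a path from some $a\prec k$ to $v$ that avoids $\mathrm{pa}(k)$. It lies in $B_k$, so it misses $D$ by (P). The strict inequality survives small perturbations of all six points. We may therefore assume that:

* $b_+$ and $b_-$ differ exactly at the vertices of $\Gamma$;
* $\xi_+$ and $\xi_-$ differ at every vertex of $D$, and so do $\zeta_+$ and $\zeta_-$.

Set $X=b_S+\xi_T$ and $Y=\zeta_{T'}$. Each vertex of $\Gamma\setminus\{a\}$ has a parent in $\Gamma$, and each vertex of $D\setminus\{k\}$ has a parent in $D$. The set $\mathrm{pa}(k)$ misses $\Gamma\cup D$. So Lemma 7 applies.

In each coupling described in Lemma 7, both $T$ and $T'$ are uniform given $S$. With $\rho_\pm=\mathbb E[TT'\mid S=\pm1]$, we therefore have
$$\mathbb E\,h(X-Y)=c_0+\tfrac18(\rho_+\Delta_++\rho_-\Delta_-),$$
where $c_0$ does not depend on the coupling. Every $G$-causal coupling has $\rho_+=\rho_-$. The couplings $T'=\pm ST$ have $\rho_+=-\rho_-=\pm1$. Hence
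$$W_{G^*}^p\le c_0-\tfrac18|\Delta_+-\Delta_-|<c_0-\tfrac18|\Delta_++\Delta_-|\le W_G^p .$$
By Theorem 4, $W_G$ is not a metric. This completes the proof of Theorem 1(i). ∎

## 7. Proof of Theorem 1(ii)

If $G=G^*$, apply Lemma 5. Suppose that $R\neq\emptyset$ and $G\ne G^*$. By Theorem 4, it suffices to find compatible laws, depending on $\varepsilon\in(0,1)$, for which $W_{G^*}\to0$ as $\varepsilon\to0$ while $W_G$ stays bounded away from zero.

Below, unspecified coordinates are zero, $S$ and $T$ are signs, and $S',T'$ are independent signs. By $(*)$, every coupling with $X=Y$ outside $R$ is $G^*$-bicausal.

**Case 1: there is an edge $k\to i$ with $k\in R$ and $i\not\to k$.** Then $i\in R$. Take $X_i=S$ and $(Y_k,Y_i)=(\varepsilon S',S')$. The coupling $S'=S$ gives $W_{G^*}\to0$. Under a $G$-causal coupling, $Y_k$ is a function of $U_k$ alone. So $\mathbb P(X_i\ne Y_i)=1/2$.

**Case 2: there are edges $k\leftrightarrow j\leftrightarrow i$ with $i,k$ distinct and nonadjacent.** Take $X_j=S$ and $(Y_i,Y_k,Y_j)=(\varepsilon S',\varepsilon T',S'T')$. The coupling $S=S'T'$ gives $W_{G^*}\to0$.

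Under a $G$-causal coupling, $S'=f(S,Y_j,U_i)$ and $T'=g(S,Y_j,U_k)$ for some $\{\pm1\}$-valued maps $f,g$. Consider the triple
$$\big(f(S,S,U_i),\ g(S,S,U_k),\ S\big).$$
Its first two entries are conditionally independent given the third. The laws on $\{\pm1\}^3$ with this property form a compact set, which does not contain the law of $(S',T',S'T')$. The two triples agree on the event $\{X_j=Y_j\}$. So $\mathbb P(X_j\ne Y_j)$ is at least an absolute positive constant.

**Case 3: Cases 1 and 2 do not occur, and $i\not\to k$ for some $k\in R$ and $i\ne k$.** Choose a parent $j\in R$ of $k$. Since Case 1 is excluded, $j\leftrightarrow k$ and $k\not\to i$. Also $j\not\to i$, since otherwise $j\leftrightarrow i$ and Case 2 would occur.

Let $\mathbb E[ST]=\varepsilon$, and take
$$(X_i,X_k,X_j)=(S,T,\varepsilon T),\qquad(Y_i,Y_k)=(S',T').$$
The law of $X$ satisfies (1), with $X_i=U_i'$, $X_k=X_j/\varepsilon$ and $X_j=\varepsilon X_k$. Put $S'=S$ and, given $S$, couple $T$ maximally with a uniform $T'$. Then $\mathbb P(T\ne T')=\varepsilon/2$, so $W_{G^*}\to0$.

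Under a $G$-causal coupling, $S'=f(S,U_i)$ and $T'=g(T,U_k)$. All four variables are centred, so $\mathbb E[S'\mid S]=\theta S$ and $\mathbb E[T'\mid T]=\theta'T$ for some constants $\theta,\theta'$. Then
$$0=\mathbb E[S'T']=\theta\theta'\varepsilon.$$
Hence $\mathbb P(S\ne S')=1/2$ or $\mathbb P(T\ne T')=1/2$.

**Case 4: every vertex of $R$ has all other vertices as parents.** Since $G\ne G^*$, some $k\notin R$ has a strict ancestor $a$ that is not a parent. Choose $u\in R$, and use (5) with $\Gamma=(a,u)$ and $\Gamma'=(k,u)$. Neither $a$ nor $u$ is a parent of $k$, so Lemma 7 applies and gives the same bounds as before.

These cases are exhaustive. ∎

Together with Lemma 5, Theorem 1 shows in particular that a directed graph gives a metric for all ground metrics if and only if $G=G^*$. (For a DAG with $G\neq G^*$, use Corollary 2(b) with all $m_i=2$.)

## 8. Proofs of Corollary 2 and Theorem 3

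In the setting of Theorem 1(i), suppose that $h$ is even in each variable $z_i$ separately, and that (P) and (N) hold. Let $\dim\mathcal X_{D_k}\ge2$, $u\in D_k$ and $v\in B_k$. Then $u\neq v$. For $s\in\mathcal X_v$, the function $t\mapsto h(s+t)-h(t)$ on $\mathcal X_u$ is affine and even, so it is constant. Thus
$$h(s+t)=h(s)+h(t),\qquad s\in\mathcal X_v,\ t\in\mathcal X_u.\tag{6}$$

*Proof of Corollary 2.* (a) If $h$ is additive over the vertices, then (P) implies (N). If $h$ is a quadratic form, then (N) always holds.

(b) The stated condition says that $B_k=\emptyset$ whenever $\dim\mathcal X_{D_k}\ge2$. This implies (N). It also implies (P), which is automatic at sinks. Conversely, suppose that $W_G$ is a metric and that some such $B_k$ is nonempty. Then (6), applied to unit vectors, gives $2^{p/q}=2$, which is false. ∎

*Proof of Theorem 3.* If (b) holds, Proposition 6 with $K=V$ gives $W_G=W_{\bar G}$ on $\mathcal P_p^G$. This is a metric by Lemma 5.

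Conversely, assume (a). Take $\mathcal X_i=\mathbb R^2$, with Euclidean norm $|\cdot|$, and the norm on $\mathcal X$ defined by
$$h(z)=\|z\|^p=\sum_{e\in\mathcal E}\max_{i\in e}|z_i|^p.$$
By Theorem 1, (P) and (N) hold. Let $k\in V$, $u\in D_k$ and $v\in B_k$. For $s\in\mathcal X_v$ and $t\in\mathcal X_u$ with $|s|=|t|=1$, identity (6) gives
$$0=h(s)+h(t)-h(s+t)=\#\{e\in\mathcal E:u,v\in e\}.$$
This is (b). ∎
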